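\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

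\title{Free curves via Kawamata--Viehweg vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jovinelly, Lehmann, and Riedl proved that the smooth locus of a dlt Fano pair in characteristic $0$ contains $r$-free curves for all $r$, with a fixed domain. We give a short proof in which one application of Kawamata--Viehweg vanishing takes the place of the minimal model program and of Ou's positivity theorems. With a log canonical vanishing theorem, the same argument recovers their criterion for lc Fano pairs.
\end{abstract}

\maketitle

\section{Introduction}

Since \cite{Mori79}, Fano varieties have been studied by deforming the curves they contain. On a singular variety, deformation theory works well only for curves that miss the singularities, and such curves are hard to control. Already for klt Fano surfaces, finding a free rational curve in the smooth locus required the long analysis of \cite{KM99}.

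Jovinelly, Lehmann, and Riedl \cite{JLR25} showed that free curves of higher genus exist in every dimension. They also showed that these curves suffice for important applications, including the finiteness of the fundamental group of the smooth locus. Their proof of existence draws on several deep theorems in birational geometry. The purpose of this paper is to prove it from textbook results.

\subsection{Main results}

We use the notion of freeness from \cite[Definition 1.2]{JLR25}.

\begin{definition}
Let $r \geq 0$. A morphism $s: C \to X^{sm}$ from a smooth projective curve of genus $g$ to the smooth locus of a variety $X$ is \emph{$r$-free} if $\deg(\cQ) \geq (2g+r)\rk(\cQ)$ for all quotients $\cQ$ of $s^{*}T_{X}$.
\end{definition}

Our goal is the following statement, which is \cite[Theorem 1.3]{JLR25}.

\begin{theorem} \label{theo:dlt}
Over an algebraically closed field of characteristic $0$, suppose that $(X,\Delta)$ is a dlt Fano pair. Then a single smooth projective curve $C$ admits $r$-free morphisms $C \to X^{sm}$ for all $r \geq 0$.
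\end{theorem}

Changing the vanishing theorem, we also recover \cite[Theorem 1.5]{JLR25}.

\begin{theorem} \label{theo:lc}
For a $\QQ$-factorial lc Fano pair $(X,\Delta)$ over an algebraically closed field of characteristic $0$, these statements are equivalent:
\begin{enumerate}
\item Some morphism from a curve to $X^{sm}$ is $1$-free.
\item Every quotient $\cQ$ of $T_{X}$ of positive rank has $c_{1}(\cQ) \not\equiv 0$.
\item $H^{0}(X^{sm},\Omega_{X^{sm}}^{\otimes m}) = 0$ for all $m>0$.
\item A single curve $C$ admits $r$-free morphisms $C \to X^{sm}$ for all $r \geq 0$.
\end{enumerate}
\end{theorem}

We do not revisit the applications in \cite{JLR25}, nor its variants for log curves and in positive characteristic.

\subsection{Strategy}

As in \cite{JLR25}, we show that $T_{X}$ is ample on a general complete intersection curve $C$ and then amplify this positivity with the Frobenius morphism. The difficulty lies in the first step. There \cite{JLR25} passes to a $\QQ$-factorialization using \cite{BCHM10} and works with slopes for movable classes. It obtains non-negativity from \cite[Theorem 1.4]{Ou23}, and then excludes quotients of slope zero using \cite[Theorem 1.1]{CP19} and \cite[Theorem 1.10]{Ou23}. Ou's theorems rest in turn on the positivity theory of direct images of pluricanonical sheaves.

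We argue on $X$ itself and treat negative and zero slopes together. We may take $(X,\Delta)$ to be klt. If $T_{X}$ has a non-positive slope, its positive part is a foliation $\cF$ with algebraic leaves, and $\deg (T_{X}/\cF)|_{C} \leq 0$. The leaves through the points of $C$ form a family $h: W \to C$ with a map $\nu: W \to X$. Adjunction gives a $\QQ$-divisor $B$ with
\begin{equation*}
K_{W/C} + B \equiv \nu^{*}(K_{X}+\Delta) + h^{*}c_{1}(T_{X}/\cF)|_{C},
\end{equation*}
so that $-(K_{W/C}+B)$ is nef and big. The divisor $B$ need not be effective. However, each leaf is marked by a point of $C$, and $B$ is effective near the resulting section of $h$. Evaluating functions along this section gives a non-zero element in the dual of a cohomology group that vanishes by Kawamata--Viehweg.

The other inputs to Theorem \ref{theo:dlt} are resolution of singularities, the standard results recalled in Sections \ref{sect:slopes} and \ref{sect:pairs}, basic complex analytic geometry, and the deformation theory of morphisms. The algebraicity of the leaves is proved below.

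\subsection{Earlier work}

Several parts of the argument are known. The use of the Harder--Narasimhan foliation goes back to \cite{Miyaoka87} and is also the starting point of \cite{Ou23}. Lemma \ref{lemm:algebraic} is a case of the algebraicity theorems of \cite{Bost01, BM16, CP19}, and the count of sections in its proof is theirs. The family of leaves over a curve, with its section, comes from \cite{BM16, KSCT07}. Proposition \ref{prop:frobenius} is contained in \cite[Theorem 3.2]{JLR25}. We shorten its proof by following one cohomology group in place of Harder--Narasimhan filtrations.

The closest precedents for our key step, Lemma \ref{lemm:section}, are the theorems on relative anticanonical divisors in \cite[Theorem 2]{Miyaoka93}, \cite[Theorem 3.1]{ADK08}, and \cite[Theorem 5.1]{AD13}. The last of these is applied there to families of leaves; see also \cite{Druel17}. It allows a boundary with a negative part, but only one whose multiples do not move on the fibers. This condition can fail for the boundary we need (Example \ref{exam:pencil}). Our contribution is to observe that the section makes such a condition unnecessary and reduces strict positivity of $T_{X}$ to a single vanishing. The way we apply vanishing is modelled on the Koll\'ar--Shokurov connectedness theorem \cite[Theorem 5.48]{KM98} and on Koll\'ar's approach to direct images \cite{Kollar86}.

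Recently Xu \cite{Xu26} constructed free \emph{rational} curves in the smooth locus of a klt Fano variety; see also \cite{CT26}. We do not obtain this stronger conclusion on the genus. Xu's proof uses logarithmic Bend-and-Break, root stacks, and an induction along the minimal model program. In another direction, \cite{JLR26} gives a short proof that $T_{X}$ has no negative quotients when $X$ is globally $F$-split in characteristic $p$. In that setting quotients of slope zero can occur, even for globally $F$-regular varieties.

\section{Preliminaries}

The ground field $k$ is algebraically closed of characteristic $0$. Varieties are integral. A Fano variety of dimension $1$ is $\PP^{1}$, for which both theorems are clear. From now on $X$ is a normal projective variety of dimension $n \geq 2$ and $H$ is a very ample divisor on $X$.

\subsection{Slopes} \label{sect:slopes}

The slope of a non-zero torsion-free sheaf $\cE$ on $X$ is $c_{1}(\cE) \cdot H^{n-1}/\rk(\cE)$. We write $\mu^{min}(\cE)$ and $\mu^{max}(\cE)$ for the smallest and largest slopes of its Harder--Narasimhan factors, and likewise for bundles on curves.

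A \emph{general complete intersection curve} is the intersection $C$ of $n-1$ general members of $|dH|$, where $d$ is large and fixed. It is smooth and connected, and it avoids any given closed subset of codimension $\geq 2$. Such curves pass through general pairs of points of $X$.

\begin{theorem}[{\cite[Theorem 1.2]{Flenner84}}] \label{theo:flenner}
A semistable torsion-free sheaf on $X$ restricts to a semistable bundle on a general complete intersection curve.
\end{theorem}

Applying this to the Harder--Narasimhan factors of $\cE$ gives $\mu^{min}(\cE|_{C}) = d^{n-1}\mu^{min}(\cE)$, and similarly for $\mu^{max}$. On a smooth projective curve, $\mu^{min}$ is additive under tensor products, and a bundle is ample exactly when $\mu^{min}>0$ (see \cite[Section 6.4]{Lazarsfeld04}).

\subsection{Pairs and vanishing} \label{sect:pairs}

We follow the terminology of \cite{KM98}. In a pair $(X,\Delta)$ the $\QQ$-divisor $\Delta$ is effective, and the pair is Fano if $-(K_{X}+\Delta)$ is ample. We say sub-klt or sub-lc when the usual condition on discrepancies holds but negative coefficients are allowed.

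If $(X,\Delta)$ is dlt, then for small rational $\epsilon>0$ there is a klt pair $(X,\Delta')$ with $\Delta' \sim_{\QQ} \Delta + \epsilon H$ (see \cite[Proposition 2.43]{KM98}). Thus a dlt Fano pair can be replaced by a klt Fano pair on the same variety.

\begin{theorem}[Kawamata--Viehweg, {\cite[Theorem 2.64]{KM98}}] \label{theo:kv}
Let $L$ be a Cartier divisor on a smooth projective variety $Y$. Suppose $L \equiv K_{Y} + \Theta + M$ for $\QQ$-divisors $\Theta$ and $M$, where $\Theta$ has SNC support and coefficients in $[0,1)$ and $M$ is nef and big. Then $H^{i}(Y,\cO_{Y}(L))=0$ for $i>0$.
\end{theorem}

\subsection{Foliations} \label{sect:foliations}

In this subsection $k = \CC$. Let $\cF \subset T_{X}$ be a foliation of rank $\ell>0$, that is, a saturated subsheaf closed under the Lie bracket. Let $U \subset X^{sm}$ be an open set on which $\cF$ is a subbundle and whose complement in $X$ has codimension $\geq 2$.

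By the Frobenius integrability theorem, the leaves of $\cF|_{U}$ are locally the fibers of a holomorphic submersion $t$. The germ of $\{(x,y) \mid t(x)=t(y)\}$ at a point of the diagonal does not depend on $t$. These germs glue to a connected locally closed complex submanifold
\begin{equation*}
\Lambda \subset U \times U
\end{equation*}
of dimension $n+\ell$ containing the diagonal, the \emph{graph} of $\cF$ (cf.~\cite[Section 4]{CP19}). We take $\Lambda$ small enough that it has this local description everywhere. Then:
\begin{itemize}
\item the first projection $\Lambda \to U$ is a submersion;
\item its relative tangent bundle along the diagonal is $\cF|_{U}$, which is therefore also the normal bundle of the diagonal in $\Lambda$;
\item for each local section $\xi$ of $\cF$, the vector field $(\xi,0)$ is tangent to $\Lambda$.
\end{itemize}
Let $\CC(X)^{\cF}$ denote the field of rational functions annihilated by $\cF$. It is algebraically closed in $\CC(X)$, because a derivation that kills a subfield kills all elements algebraic over it.

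\begin{lemma}[\cite{Bost01, BM16, CP19}] \label{lemm:algebraic}
If $\mu^{min}(\cF)>0$, then $\CC(X)$ has transcendence degree $\ell$ over $\CC(X)^{\cF}$.
\end{lemma}

\begin{proof}
Since $\cF$ supplies $\ell$ independent derivations, the transcendence degree is at least $\ell$. We must show that any $u_{0},\ldots,u_{\ell} \in \CC(X)$ are algebraically dependent over $\CC(X)^{\cF}$. Replacing $H$ by a suitable effective divisor linearly equivalent to a multiple of it, we may assume that each $u_{i}$ lies in $H^{0}(X,\cO(H)) \subset \CC(X)$.

Let $V_{m}$ be the space of holomorphic sections of $\cO(mH) \boxtimes \cO(mH)$ on $\Lambda$. Filtering by the order of vanishing along the diagonal gives
\begin{equation*}
\dim V_{m} \leq \sum_{j \geq 0} h^{0}\big(U^{an}, \Sym^{j}\cF^{\vee} \otimes \cO(2mH)\big).
\end{equation*}
If $j\mu^{min}(\cF) > 2mH^{n}$, the $j$th bundle has $\mu^{max}<0$ on general complete intersection curves, so it has no sections. This leaves the terms with $j = O(m)$. Fix an injection $\cF^{\vee} \to \cO(bH)^{\oplus \ell}$. It embeds the $j$th bundle in a sum of $\binom{j+\ell-1}{\ell-1}$ copies of $\cO((bj+2m)H)$, whose sections extend from $U$ to $X$ by normality. Hence each term is $O(m^{\ell-1+n})$, and $\dim V_{m} = O(m^{n+\ell})$.

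Now consider the expressions $\sum_{|\alpha| \leq m} a_{\alpha}(x)u^{\alpha}(y)$, where $u^{\alpha} = u_{0}^{\alpha_{0}} \cdots u_{\ell}^{\alpha_{\ell}}$ and $a_{\alpha} \in H^{0}(X,\cO(mH))$. Each defines an element of $V_{m}$, and the dimension of the space of tuples $(a_{\alpha})$ grows like $m^{n+\ell+1}$. For large $m$ we therefore get a relation
\begin{equation*}
\sum_{\alpha} a_{\alpha}(x)u^{\alpha}(y) = 0 \quad \text{on } \Lambda,
\end{equation*}
with $a_{\alpha} \in \CC(X)$ not all zero. Among all such relations choose one with the fewest terms, scaled so that one coefficient is $1$. For a rational section $\xi$ of $\cF$, differentiating along $(\xi,0)$ gives a shorter relation with coefficients $\xi(a_{\alpha})$. These must all vanish, so every $a_{\alpha}$ lies in $\CC(X)^{\cF}$. Setting $y=x$ gives the required dependence.
\end{proof}

\section{Positivity of the tangent bundle}

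In this section we show that all slopes of the tangent sheaf of a klt Fano pair are positive. We first prove a statement about fibrations over a curve, and then construct the fibration to which it applies.

\subsection{Fibrations with a section}

For a morphism $h: W \to C$ to a smooth curve we write $K_{W/C} = K_{W} - h^{*}K_{C}$.

\begin{lemma} \label{lemm:section}
Let $h: W \to C$ be a morphism from a normal projective variety to a smooth projective curve, with a section $\sigma$. Let $B$ be a $\QQ$-divisor such that $K_{W}+B$ is $\QQ$-Cartier. Suppose that
\begin{enumerate}
\item $B$ is effective in a neighborhood of $\sigma(C)$, and
\item $(W,B)$ is sub-klt over a dense open subset $C^{\circ} \subset C$.
\end{enumerate}
Then $-(K_{W/C}+B)$ is not nef and big.
\end{lemma}

\begin{proof}
Suppose that it is nef and big. Take a log resolution $\rho: W' \to W$ and write $K_{W'}+B' = \rho^{*}(K_{W}+B)$. Set $h' = h \circ \rho$, $G = -\lfloor B' \rfloor$, and $\cE = h'_{*}\cO_{W'}(G)$. We have
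\begin{equation*}
h'^{*}K_{C} + G = K_{W'} + \{B'\} - \rho^{*}(K_{W/C}+B),
\end{equation*}
so $H^{1}(W',\cO_{W'}(h'^{*}K_{C}+G)) = 0$ by Theorem \ref{theo:kv}. By the Leray spectral sequence this group contains $H^{1}(C,\omega_{C} \otimes \cE)$. Serre duality then gives $\Hom(\cE,\cO_{C})=0$.

A section of $\cE$ over an open set $O \subset C$ is a rational function $\varphi$ on $W$, and it satisfies $\operatorname{div}(\varphi) + \rho_{*}G \geq 0$ on $h^{-1}(O)$. By (1) we have $\rho_{*}G \leq 0$ near $\sigma(C)$. Since $W$ is normal, $\varphi$ is regular near $\sigma(O)$. Thus $\varphi \mapsto \varphi \circ \sigma$ defines a homomorphism $\cE \to \cO_{C}$. By (2) the divisor $G$ is effective over $C^{\circ}$, so the constant function $1$ is a section of $\cE$ over $C^{\circ}$. Its image is $1$, and we have found a non-zero element of $\Hom(\cE,\cO_{C})$.
\end{proof}

\subsection{The leaves through a curve}

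\begin{proposition} \label{prop:leaves}
Let $(X,\Delta)$ be a projective klt (resp.~lc) pair over $\CC$. Let $0 \neq \cF \subsetneq T_{X}$ be a foliation with $\mu^{min}(\cF)>0$, and let $C$ be a general complete intersection curve. Then there exist a normal projective variety $W$, morphisms $h: W \to C$ and $\nu: W \to X$, a section $\sigma$ of $h$, and $\QQ$-divisors $B$ on $W$ and $D$ on $C$ such that:
\begin{enumerate}
\item $B$ is effective in a neighborhood of $\sigma(C)$;
\item $(W,B)$ is sub-klt (resp.~sub-lc) over a dense open subset of $C$;
\item $\nu$ is generically finite onto its image;
\item $K_{W/C}+B \sim_{\QQ} \nu^{*}(K_{X}+\Delta) + h^{*}D$ and $\deg D = \deg (T_{X}/\cF)|_{C}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The family.} Let $\ell = \rk(\cF)$ and let $Z$ be a projective variety with function field $\CC(X)^{\cF}$. By Lemma \ref{lemm:algebraic}, $\dim Z = n-\ell>0$. Choose a log resolution $\pi: Y \to X$ of $(X,\Delta)$ on which the induced map $f: Y \to Z$ is a morphism, and write $K_{Y}+\Delta_{Y} = \pi^{*}(K_{X}+\Delta)$. The general fiber of $f$ is connected, since $\CC(Z)$ is algebraically closed in $\CC(X)$. By generic smoothness there is a smooth dense open set $Z^{\circ} \subset Z$ with trivial canonical bundle, over which $f$ is smooth with connected fibers and $\Supp(\Delta_{Y})$ is a relative SNC divisor.

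Choose $U$ as in Section \ref{sect:foliations} so that in addition $\pi$ is an isomorphism over $U$, and regard $U$ also as a subset of $Y$. Being general, $C$ lies in $U$, meets $f^{-1}(Z^{\circ})$, and is contained neither in $\Supp(\Delta)$ nor in a fiber of $f$. Set
\begin{equation*}
C^{\circ} = C \cap f^{-1}(Z^{\circ}), \qquad W^{\circ} = C^{\circ} \times_{Z} Y.
\end{equation*}
Then $W^{\circ}$ is a smooth variety of dimension $\ell+1$. Let $W$ be the normalization of its closure in $C \times Y$, with the natural maps $h: W \to C$ and $\nu: W \to X$. Note that $h^{-1}(C^{\circ}) = W^{\circ}$. Since $C^{\circ} \to Z$ is quasi-finite, $\nu$ is quasi-finite on the non-empty open set $W^{\circ} \cap \nu^{-1}(U)$. This proves (3).

\emph{The section.} Let $\Lambda_{C}$ be the connected component of $\Lambda \cap (C \times U)$ containing the diagonal of $C$. It is a manifold of dimension $\ell+1$, and $\Lambda_{C} \to C$ is a submersion. As $f$ is constant along leaves, the dense open subset of $\Lambda_{C}$ lying over $C^{\circ}$ is contained in $W^{\circ}$. Thus $\Lambda_{C}$ lies in the closure of $W^{\circ}$, and the inclusion lifts to the normalization $W$. The lift is an injective holomorphic map between connected normal complex spaces of the same dimension, hence an open embedding (see \cite[Chapter 8]{GR84}). The diagonal therefore gives a section $\sigma: C \to W$ along which $h$ is smooth. Moreover $\nu \circ \sigma$ is the inclusion of $C$, and
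\begin{equation} \label{eq:normal}
\sigma^{*}T_{W/C} \cong \cF|_{C}.
\end{equation}

\emph{The boundary.} Let $B^{\circ}$ be the pullback of $\Delta_{Y}$ to $W^{\circ}$. By the choice of $Z^{\circ}$, it has SNC support and coefficients $<1$ (resp.~$\leq 1$), and
\begin{equation*}
K_{W^{\circ}/C^{\circ}} + B^{\circ} \sim_{\QQ} \nu^{*}(K_{X}+\Delta)|_{W^{\circ}}.
\end{equation*}
Hence $B^{\circ}$ extends to a $\QQ$-divisor $B_{1}$ on $W$ with $K_{W/C}+B_{1} \sim_{\QQ} \nu^{*}(K_{X}+\Delta)$.

Since $h$ is smooth along $\sigma(C)$, exactly one component of each fiber meets $\sigma(C)$. Removing the finitely many other components and the non-smooth locus of $h$, we get a Zariski neighborhood $V \subset \nu^{-1}(U)$ of $\sigma(C)$ on which $h$ is smooth with irreducible fibers. On $V$ the effective $\QQ$-divisor $\nu^{*}\Delta$ is defined, and it agrees with $B_{1}$ over $C^{\circ}$. Thus $\nu^{*}\Delta - B_{1} = h^{*}D$ on $V$ for a $\QQ$-divisor $D$ supported on $C \setminus C^{\circ}$.

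Set $B = B_{1}+h^{*}D$. Then $B|_{V} = \nu^{*}\Delta$ and $B|_{W^{\circ}} = B^{\circ}$, which gives (1) and (2). The equivalence in (4) holds by construction. Taking its degree on $\sigma(C)$ and using \eqref{eq:normal}, we find
\begin{equation*}
-\deg \cF|_{C} + \Delta \cdot C = (K_{X}+\Delta) \cdot C + \deg D.
\end{equation*}
Therefore $\deg D = -K_{X} \cdot C - \deg \cF|_{C} = \deg (T_{X}/\cF)|_{C}$.
\end{proof}

\begin{example} \label{exam:pencil}
Take $X = \PP^{2}$, $\Delta = 0$, and the foliation by lines through a point. Carrying out the construction with a general line $C$, we obtain the blow-up $W$ of that point, with exceptional curve $E$. Here $B=-E$ and $\deg D = 2$. The negative part of $B$ is ample on the fibers of $h$, but it misses the section.
\end{example}

\subsection{Positivity of slopes}

\begin{theorem} \label{theo:positive}
If $(X,\Delta)$ is a klt Fano pair, then $\mu^{min}(T_{X})>0$.
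\end{theorem}

\begin{proof}
Suppose $T_{X}$ has a non-zero torsion-free quotient of slope $\leq 0$. The pair, a log resolution, $H$, and this quotient are defined over a countable algebraically closed field. Embedding that field in $\CC$, we may assume $k=\CC$.

Let $\cF \subsetneq T_{X}$ be the term of the Harder--Narasimhan filtration whose factors are exactly those of positive slope. It is non-zero, since $-K_{X} \cdot H^{n-1} \geq -(K_{X}+\Delta) \cdot H^{n-1}>0$. Thus
\begin{equation*}
\mu^{min}(\cF) > 0 \geq \mu^{max}(T_{X}/\cF).
\end{equation*}
The Lie bracket induces an $\cO_{X}$-linear map $\cF \otimes \cF \to T_{X}/\cF$. By these inequalities it vanishes on general complete intersection curves, so it is zero and $\cF$ is a foliation.

Apply Proposition \ref{prop:leaves}. By (3) the divisor $-\nu^{*}(K_{X}+\Delta)$ is nef and big, and $-h^{*}D$ is nef because $\deg D = \deg (T_{X}/\cF)|_{C} \leq 0$. By (4) it follows that $-(K_{W/C}+B)$ is nef and big. This contradicts Lemma \ref{lemm:section}.
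\end{proof}

\section{Existence of free curves}

It remains to pass from an ample restricted tangent bundle to an $r$-free curve. Following \cite{JLR25}, we use Mori's reduction to positive characteristic.

\begin{proposition} \label{prop:frobenius}
Let $U$ be a smooth quasiprojective variety and let $s: C \to U$ be a morphism from a smooth projective curve such that $\cE = s^{*}T_{U}$ is ample. Then for each $r \geq 0$ there is an $r$-free morphism $C \to U$.
\end{proposition}

\begin{proof}
Let $g$ be the genus of $C$. Fix a point $c \in C$ and an integer $N \geq g+1+r$. It suffices to find $s': C \to U$ with
\begin{equation} \label{eq:h1}
H^{1}(C, s'^{*}T_{U}(-Nc)) = 0.
\end{equation}
Indeed, every quotient $\cQ$ of $s'^{*}T_{U}$ then has $H^{1}(C,\cQ(-Nc))=0$, and Riemann--Roch gives $\deg(\cQ) \geq (N+g-1)\rk(\cQ) \geq (2g+r)\rk(\cQ)$.

By ampleness there is a surjection $\cO_{C}(c)^{\oplus b} \to \Sym^{a}\cE$ for some $a,b>0$. Spread out $C$, $c$, $U$, $s$, and this surjection over a finitely generated subring $R \subset k$. We may assume that the model $C_{R}$ is smooth and projective with geometrically connected fibers, and that $U_{R}$ is smooth and quasiprojective.

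Fix a maximal ideal $\fp \subset R$. Its residue field $\kappa$ is finite. Choose a power $q$ of $|\kappa|$ with $q > a(2g-2+N)$, and let $F: C_{\fp} \to C_{\fp}$ be the $q$th power Frobenius, which is a $\kappa$-morphism. If $L$ is an invertible quotient of $F^{*}\cE_{\fp}$, then $L^{\otimes a}$ is a quotient of $\cO(qc)^{\oplus b}$, so $\deg L \geq q/a > 2g-2+N$. Hence every map $F^{*}\cE_{\fp} \to \omega_{C_{\fp}}(Nc)$ is zero. By Serre duality, $s_{\fp} \circ F$ satisfies \eqref{eq:h1} on $C_{\fp}$.

By semicontinuity, the morphisms satisfying \eqref{eq:h1} form an open subscheme $M$ of $\Mor_{R}(C_{R},U_{R})$, and we have just seen that it is non-empty. Condition \eqref{eq:h1} implies that the obstruction space $H^{1}(s'^{*}T_{U})$ vanishes, so $M$ is smooth over $\Spec(R)$ (see \cite[I.2.17 and II.1.7]{Kollar96}). The image of $M$ is therefore open and contains the generic point. Thus $M \times_{R} \Spec(k)$ is non-empty, and any of its $k$-points is a morphism as required.
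\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:dlt}:]
By Section \ref{sect:pairs} we may assume that $(X,\Delta)$ is a klt Fano pair. Let $C \subset X^{sm}$ be a general complete intersection curve. Theorems \ref{theo:positive} and \ref{theo:flenner} give $\mu^{min}(T_{X}|_{C})>0$, so $T_{X}|_{C}$ is ample. Now apply Proposition \ref{prop:frobenius} with $U = X^{sm}$.
\end{proof}

\section{Log canonical pairs}

For lc pairs we replace Theorem \ref{theo:kv} by the following form of Koll\'ar vanishing, due to Ambro and Fujino.

\begin{theorem}[{\cite[Theorem 1.1.(ii)]{Fujino09}}] \label{theo:fujino}
Let $f: Y \to Z$ be a surjective morphism of complex projective varieties with $Y$ smooth. Let $L$ be a Cartier divisor with $L \sim_{\QQ} K_{Y}+\Theta+f^{*}M$, where $\Theta$ is a $\QQ$-divisor with SNC support and coefficients in $[0,1]$ and $M$ is an ample $\QQ$-divisor on $Z$. Then $H^{i}(Z,f_{*}\cO_{Y}(L))=0$ for $i>0$.
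\end{theorem}

\begin{proposition} \label{prop:nonneg}
If $(X,\Delta)$ is an lc Fano pair, then $\mu^{min}(T_{X}) \geq 0$.
\end{proposition}

\begin{proof}
Suppose not. As in the proof of Theorem \ref{theo:positive}, we reduce to $k=\CC$ and apply Proposition \ref{prop:leaves} to the positive part of $T_{X}$. This time $\deg D<0$.

Define $\rho$, $B'$, and $h'$ as in the proof of Lemma \ref{lemm:section}. Let $S$ be the sum of the components of $B'$ with coefficient exactly $1$, and set $G = S - \lfloor B' \rfloor$. The divisor $-\rho^{*}\nu^{*}(K_{X}+\Delta)$ is semiample. By Bertini's theorem it is $\QQ$-linearly equivalent to an effective $A$ such that $\Theta = S+\{B'\}+A$ has SNC support and coefficients in $[0,1]$. Then
\begin{equation*}
h'^{*}K_{C}+G \sim_{\QQ} K_{W'}+\Theta+h'^{*}(-D).
\end{equation*}
Theorem \ref{theo:fujino} and Serre duality give $\Hom(h'_{*}\cO_{W'}(G),\cO_{C})=0$. But we still have $\rho_{*}G \leq 0$ near $\sigma(C)$ and $G \geq 0$ over a dense open subset of $C$. As in Lemma \ref{lemm:section}, evaluation along $\sigma$ is a non-zero homomorphism, a contradiction.
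\end{proof}

In the proof below, the implications (1) $\implies$ (3) $\implies$ (2) follow \cite{JLR25}.

\begin{proof}[Proof of Theorem \ref{theo:lc}:]
(2) $\implies$ (4): Let $\cQ$ be a non-zero torsion-free quotient of $T_{X}$. Proposition \ref{prop:nonneg} holds for every polarization, so the polynomial $L \mapsto c_{1}(\cQ) \cdot L^{n-1}$ is non-negative on the ample cone. If it vanished at $H$, its derivative in the direction $c_{1}(\cQ)$ would vanish there too, giving
\begin{equation*}
c_{1}(\cQ) \cdot H^{n-1} = c_{1}(\cQ)^{2} \cdot H^{n-2} = 0.
\end{equation*}
By the Hodge index theorem, a $\QQ$-Cartier divisor satisfying these two equations is numerically trivial (see \cite[Chapter I, \S 4]{Kleiman66}). This is excluded by (2). Hence $\mu^{min}(T_{X})>0$, and we finish as in the proof of Theorem \ref{theo:dlt}.

(4) $\implies$ (1): Take $r=1$.

(1) $\implies$ (3): If $s: C \to X^{sm}$ is $1$-free, then $s^{*}T_{X}$ is ample and $H^{1}(C,s^{*}T_{X}(-c))=0$ for any $c \in C$. The vanishing shows that evaluation at $c$ is smooth on $\Mor(C,X^{sm})$ near $s$. Since ampleness is an open condition, the curves on which $T_{X}$ is ample cover a dense subset of $X$. A section of $\Omega_{X^{sm}}^{\otimes m}$ vanishes along each of them, so it is zero.

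(3) $\implies$ (2): Suppose $\cQ$ is a quotient of positive rank with $c_{1}(\cQ) \equiv 0$. Its torsion-free quotient has non-negative slope by Proposition \ref{prop:nonneg}, so its torsion is supported in codimension $\geq 2$. Thus $\cQ$ is locally free on an open set $U \subset X^{sm}$ whose complement has codimension $\geq 2$. By (3), a resolution $Y$ of $X$ has no non-zero $1$-forms. Hence $\Pic^{0}(Y)=0$, and numerically trivial divisors on $Y$ are torsion. Pulling $c_{1}(\cQ)$ back to $Y$ and pushing forward again, we get $mc_{1}(\cQ) \sim 0$ for some $m>0$. The inclusion
\begin{equation*}
\cO_{U} \cong (\det \cQ|_{U}^{\vee})^{\otimes m} \subset \Omega_{U}^{\otimes m\rk(\cQ)}
\end{equation*}
is a non-zero section. It extends to $X^{sm}$, contradicting (3).
\end{proof}

\end{document}
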